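\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\LARGE A short proof that characteristics are straight\\[2pt] for eikonal equations in Banach spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{Abstract.}
L\^e and Tapia-Garc\'ia (arXiv:2609.20145) proved that a Gateaux-differentiable solution of $\|D_Gf\|_*\equiv 1$ on an open subset of a uniformly convex Banach space grows at unit rate along a straight line through each point, for as long as the line stays in the domain.
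We give a short, self-contained proof of this theorem.
It uses one Lipschitz estimate, at two scales, in a thin tube around the expected characteristic.
No transfinite induction, analysis of extremal points of $f$, or continuation along the line is needed.
The same proof extends the theorem to reflexive locally uniformly convex spaces.

\bigskip
\noindent\textit{Mathematics Subject Classification}: 35F21, 46B20, 46G05.

\section{Introduction}

The regularity and rigidity of differentiable solutions of the eikonal equation come from one geometric fact: their characteristics are straight lines.
This note is about how little is needed to prove that fact in infinite dimensions.

\medskip

In Euclidean space the argument is due to Caffarelli and Crandall \cite[Lemma~2.2]{CC}; see also Ignat \cite{Ig}.
On a closed ball of radius $r$, the maximum and the minimum of a solution differ by $2r$.
Since the solution is $1$-Lipschitz there, they are attained at the ends of a diameter, and this diameter is a characteristic.
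Compactness supplies the extremal points.

\medskip

L\^e and Tapia-Garc\'ia \cite{LT} carried this scheme over to uniformly convex Banach spaces.
Their proof, the only one we know in this generality, has four stages.
A transfinite induction gives the supremum and the infimum of the solution on a ball.
Both are shown to be attained.
The extremal points are shown to be unique and antipodal.
Finally, the resulting diameter is prolonged by repeating the argument at its endpoints.

\subsection{Main contributions}

We give a simpler proof of the main theorem of \cite{LT}, in its full generality.

\begin{theorem}[{\cite[Theorem~1.1]{LT}}]\label{thm.main}
Suppose that $\mathcal U$ is a nonempty open subset of a uniformly convex Banach space $X$, and that $f:\mathcal U\to\R$ is Gateaux-differentiable with
\begin{equation}\label{eq.eikonal}
\|D_Gf(z)\|_*=1\quad\text{for all } z\in\mathcal U.
\end{equation}
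Then for each $x\in\mathcal U$ exactly one $y\in S_X$ satisfies $D_Gf(x)(y)=1$, and for this $y$,
\begin{equation}\label{eq.line}
f(x+ty)=f(x)+t\quad\text{whenever } t\in\R \text{ and } [x,x+ty]\subset\mathcal U.
\end{equation}
When $\mathcal U=X$, this covers all real $t$.
\end{theorem}

The simplification comes from two changes of viewpoint.
First, we do not recover $y$ from extremal points of $f$.
We take it from the linear functional $D_Gf(x)$ at the outset, and differentiability at $x$ then forces every direction of almost unit growth to be close to $y$.
Second, knowing $y$ in advance lets us replace the ball by a thin convex tube around the whole segment $[x,x+ty]$.
A nested-set argument finds a boundary point of the tube that is reached from $x$ with almost unit growth.
Its direction is close to $y$, so it lies at the far end of the tube.
This gives \eqref{eq.line} at once, however long the segment is.

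\medskip

Once $y$ is given, the proof uses convexity of the norm only at $y$. It therefore yields more.

\begin{corollary}\label{cor.lur}
Let $X$ be any Banach space, let $\mathcal U\subset X$ be open, and let $f:\mathcal U\to\R$ be a Gateaux-differentiable solution of \eqref{eq.eikonal}.
\begin{itemize}
\item[(i)] If $x\in\mathcal U$, $y\in S_X$, $D_Gf(x)(y)=1$ and the norm is locally uniformly convex at $y$, then \eqref{eq.line} holds.
\item[(ii)] If $X$ is reflexive and locally uniformly convex, then the whole conclusion of Theorem~\ref{thm.main} holds.
\end{itemize}
\end{corollary}

\begin{remark}
The ingredients of the proof have well-known sources.

\emph{(i)} Claim~\ref{claim.exit} is an instance of the Bishop--Phelps--Ekeland principle \cite{BP,Ek}, and we include the standard nested-set proof.
It takes the place of the transfinite induction in \cite{LT}.
Related growth statements appear in Vlasov's work on Chebyshev sets \cite{Vl} and in the theory of eikonal equations on metric spaces \cite{LSZ}.

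\emph{(ii)} Comparing the values of $f$ on opposite sides of $x$ is the idea of \cite{CC}, also used in \cite{LT}.
Using an extremal directional derivative to make almost optimal points converge is familiar from the study of nearest points; see Fitzpatrick \cite{Fi} and Ni \cite{Ni}.
Our contribution is to combine these ideas in a tube, which removes the last three stages of the proof in \cite{LT}.

\emph{(iii)} Reflexive locally uniformly convex spaces have been considered before for this equation.
According to \cite[Remark~1.5]{LT}, entire $C^1$ solutions are known to be affine in such spaces when the norm is Fr\'echet differentiable.
\end{remark}

\subsection{Preliminaries in Banach space theory}

All spaces are real.
We write $S_X$ for the unit sphere of $X$ and $\|\cdot\|_*$ for the norm of $X^*$.
The Gateaux differential $D_Gf(z)\in X^*$ is defined by $f(z+tv)=f(z)+tD_Gf(z)(v)+o(t)$ as $t\to0$, for each fixed $v\in X$.

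\medskip

We use uniform convexity in its sequential form: for all sequences $\{u_n\}_n,\{v_n\}_n$ in $S_X$,
\begin{equation}\label{eq.uc}
\|u_n+v_n\|\to2\quad\Longrightarrow\quad\|u_n-v_n\|\to0.
\end{equation}
The norm is \emph{locally uniformly convex at} $y\in S_X$ if \eqref{eq.uc} holds when $v_n=y$ for all $n$.
The space is \emph{locally uniformly convex} if this is so at every $y\in S_X$.

\medskip

Besides the mean value theorem on the real line, the proof of Theorem~\ref{thm.main} needs only Cantor's intersection theorem: in a complete metric space, a decreasing sequence of nonempty closed sets with diameters tending to $0$ has exactly one common point.

\medskip

\noindent\textbf{Outline of the manuscript.}
Section~\ref{sec.2} proves Theorem~\ref{thm.main}, and Section~\ref{sec.3} deduces Corollary~\ref{cor.lur} from that proof.

\section{Proof of Theorem~\ref{thm.main}}\label{sec.2}

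After a translation and the addition of a constant, we have $x=0$ and $f(0)=0$.
We begin with a textbook fact.

\begin{claim}\label{claim.dir}
Exactly one $y\in S_X$ satisfies $D_Gf(0)(y)=1$.
\end{claim}

\noindent\textit{Proof of Claim~\ref{claim.dir}.}
The sets $A_n:=\{u\in S_X: D_Gf(0)(u)\ge 1-1/n\}$ are nonempty, closed and decreasing.
Any $u,v\in A_n$ satisfy $\|u+v\|\ge 2-2/n$, so $\operatorname{diam}A_n\to0$ by \eqref{eq.uc}.
Cantor's theorem gives the claim.
\hfill$\Diamond$

\medskip

Fix $T>0$ with $I:=[0,Ty]\subset\mathcal U$.
It suffices to show that $f(Ty)=T$, since negative $t$ in \eqref{eq.line} are handled by replacing $(f,y)$ with $(-f,-y)$.
As $I$ is compact, there is $\rho\in(0,1)$ such that the tube
\[
C:=\{z\in X:\ \dist(z,I)\le\rho\}
\]
lies in $\mathcal U$.
It is closed, bounded and convex.
By \eqref{eq.eikonal} and the mean value theorem on segments, $f$ is $1$-Lipschitz on $C$, and hence also bounded there.

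\begin{claim}\label{claim.exit}
For each $\lambda\in(0,1)$ there is $z\in C$ with $\dist(z,I)=\rho$ and $f(z)\ge\lambda\|z\|$.
\end{claim}

\noindent\textit{Proof of Claim~\ref{claim.exit}.}
For $a\in C$, put
\[
K(a):=\{w\in C:\ f(w)-f(a)\ge\lambda\|w-a\|\}.
\]
This set is closed and contains $a$, and the triangle inequality gives $K(b)\subset K(a)$ for $b\in K(a)$.
Starting from $a_0:=0$, choose $a_n\in K(a_{n-1})$ with $f(a_n)\ge\sup_{K(a_{n-1})}f-1/n$.
Every $w\in K(a_n)\subset K(a_{n-1})$ satisfies
\[
\lambda\|w-a_n\|\le f(w)-f(a_n)\le 1/n.
\]
By Cantor's theorem, $\bigcap_nK(a_n)$ is a single point $z$.
Since $z\in K(0)$, we have $f(z)\ge\lambda\|z\|$.
Since $K(z)\subset K(a_n)$ for all $n$, we have $K(z)=\{z\}$.

By \eqref{eq.eikonal}, some $v\in S_X$ has $D_Gf(z)(v)>\lambda$.
If $\dist(z,I)<\rho$, then $z+tv\in K(z)$ for all small $t>0$, which is impossible.
Hence $\dist(z,I)=\rho$.
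\hfill$\Diamond$

\medskip

\noindent\textbf{Conclusion.}
For each integer $n>1/\rho$, let $z_n$ be given by Claim~\ref{claim.exit} with $\lambda=1-1/n^2$.
Write $z_n=r_nu_n$ with $u_n\in S_X$ and $\rho\le r_n\le R:=T+\rho$.
Since $[0,z_n]\subset C$, the Lipschitz bound gives
\begin{equation}\label{eq.key}
f(su_n)\ \ge\ f(z_n)-(r_n-s)\ \ge\ s-\frac{R}{n^2}\qquad\text{for } 0\le s\le r_n.
\end{equation}

First take $s=1/n$ in \eqref{eq.key}.
The points $u_n/n$ and $-y/n$ lie in $C$, so
\[
2\ \ge\ \|u_n+y\|\ \ge\ n\big(f(u_n/n)-f(-y/n)\big)\ \ge\ 1-\frac Rn-nf(-y/n).
\]
The right-hand side tends to $1+D_Gf(0)(y)=2$.
Thus $u_n\to y$ by \eqref{eq.uc}.

It follows that $r_n>T$ for all large $n$.
Indeed, if $r_n\le T$, then $r_ny\in I$ and
\[
\rho=\dist(z_n,I)\le\|r_nu_n-r_ny\|\le T\|u_n-y\|,
\]
which fails for large $n$.

We may therefore take $s=T$ in \eqref{eq.key}.
Letting $n\to\infty$ gives $f(Ty)\ge T$.
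The Lipschitz bound gives $f(Ty)\le T$, and the theorem is proved.
\hfill$\square$

\section{Proof of Corollary~\ref{cor.lur}}\label{sec.3}

\emph{(i)}
After Claim~\ref{claim.dir}, Section~\ref{sec.2} uses \eqref{eq.uc} only once, with $v_n=y$ for all $n$.
Local uniform convexity at $y$ is therefore enough for $t>0$.
By symmetry the norm is also locally uniformly convex at $-y$, which covers $t<0$.

\medskip

\noindent\emph{(ii)}
By reflexivity, $D_Gf(x)$ attains its norm at some $y\in S_X$.
If also $y'\in S_X$ and $D_Gf(x)(y')=1$, then $\|y'+y\|=2$, so $y'=y$ by local uniform convexity.
Now apply \emph{(i)}.
\hfill$\square$

\begin{remark}
A Banach space has an equivalent norm for which the conclusion of Theorem~\ref{thm.main} always holds if and only if it is reflexive.
Indeed, every reflexive space has an equivalent locally uniformly convex norm by Troyanski's theorem \cite{Tr}, and Corollary~\ref{cor.lur} applies to that norm.
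The converse is the observation in \cite[Remark~1.3]{LT}.
By James's theorem \cite{Ja}, a nonreflexive Banach space carries a norm-one functional that does not attain its norm, and this functional solves \eqref{eq.eikonal}.
\end{remark}

\end{document}
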